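# Sparsest Cut and Edge Expansion Are Fixed-Parameter Tractable in the Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the edge expansion, or a sparsest cut, of an $n$-vertex graph embedded on a surface of Euler genus $g$ in time $2^{O(g)}n^{5/2}\log^{g+1}n$. Both problems are therefore fixed-parameter tractable in the genus. The best previous bound was $n^{O(g^2)}$ (Patel, 2010). For every fixed $g$, our bound matches the best known planar bound up to logarithmic factors. The algorithm handles arbitrary nonnegative edge costs, directed graphs and non-orientable surfaces. We also show that time $2^{o(g)}n^{O(1)}$ is impossible under the Exponential Time Hypothesis.

## 1. Introduction

### The problem

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices and $m$ edges. It is given with a cellular embedding on a closed surface of Euler genus $g$, so $m\le 3(n+g)$.

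Each edge $xy$ has two *darts* $a=(x,y)$ and $\bar a=(y,x)$, and each dart has a cost $c(a)\ge0$. The instance is *undirected* if $c(a)=c(\bar a)$ for all $a$. A directed graph is encoded by giving absent arcs cost zero. Each vertex has a positive integer weight $w(v)$, and $W=w(V)\ge n$.

A *balance function* is a concave function $\phi:\{0,\dots,W\}\to\mathbb R$ with $\phi(0)=0$, $\phi(1)>0$ and $\phi(x)=\phi(W-x)$. For $X\subseteq V$, let $\delta^+X$ be the set of darts leaving $X$. Write $d(X)=c(\delta^+X)$ and $\phi(X)=\phi(w(X))$. An *optimal cut* is a set attaining

$$q=\min_{\emptyset\ne X\subsetneq V}\frac{d(X)}{\phi(X)}.$$

The choice $\phi(x)=x(W-x)$ gives **sparsest cut**. The choice $\phi(x)=\min(x,W-x)$ gives **minimum quotient cut**, which for unit weights is the **edge expansion**, or Cheeger constant.

### Previous results

Sparsest cut is NP-hard in general graphs [MS90].

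For planar graphs, Park and Phillips [PP93] gave an exact $\tilde O(n^2W)$-time algorithm and proved weak NP-hardness for binary vertex weights. Abboud, Cohen-Addad and Klein [ACK20] improved the time to $O(n^{3/2}W\log(CW))$, where $C$ is the total edge cost. They also ruled out time $O(n^{2-\varepsilon})$ for unit weights under the $(\min,+)$-convolution conjecture.

For graphs of genus $g$, Patel [Pat13] computed edge expansion and related measures in time $n^{O(g^2)}$. To my knowledge this is the best previous bound. It leaves open whether the exponent of $n$ can be made independent of the genus.

### New results

**Theorem 1.** For every balance function, an optimal cut can be found deterministically in time
$$2^{O(g)}\,n^{3/2}\,W\log^{g+1}W .$$

Time counts arithmetic operations and comparisons. For rational input, all numbers have polynomial bit length.

Since $x^g/g!\le \exp(x)$ for $x\ge 0$, we have $(\ln W)^g\le g!\,\varepsilon^{-g}W^{\varepsilon}$. For unit weights and any fixed $\varepsilon>0$, the time is therefore $2^{O(g\log(g+2))}n^{5/2+\varepsilon}$, which answers the question above. The problems remain fixed-parameter tractable if no embedding is supplied, because finding one is fixed-parameter tractable [Moh99].

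**Corollary 2.** For undirected instances with positive rational costs and arbitrary nonnegative rational vertex weights, minimum quotient cut can be $(1+\varepsilon)$-approximated in time $2^{O(g)}(n/\varepsilon)^{O(1)}\log^g(n/\varepsilon)$, for $0<\varepsilon\le1$. This includes the conductance of an edge-weighted graph.

**Theorem 3.** Assume the Exponential Time Hypothesis (ETH). Then neither sparsest cut nor minimum quotient cut can be solved in time $2^{o(g)}n^{O(1)}$, even on undirected instances with unit vertex weights. Nor can either be solved in polynomial time on all such instances with $g\le s(n)$, for any function $s(n)=\omega(\log n)$.

For unit weights, Theorem 1 gives polynomial time whenever $g=O(\log n/\log\log n)$. So, under ETH, the largest genus that allows polynomial time is determined up to a factor of order $\log\log n$.

### Method

Park and Phillips search for a closed walk in the dual graph while tracking the weight it encloses. On a surface, one must also track the *integer* homology class of the walk, as Patel does. There can be $n^{\Theta(g)}$ such classes. Tracking homology only modulo 2 is not enough, because the enclosed weight depends on how the pieces of the cut are oriented.

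The undirected case of Lemma 6 borrows tight cycles from the all-pairs minimum cut algorithm of Borradaile, Eppstein, Nayyeri and Wulff-Nilsen [BENW16]. Before any terminals are known, they compute a cheapest ("tight") cycle in every $\mathbb Z_2$-homology class, cut along it, and join its two sides by tight paths. Exchange arguments show that every minimum $st$-cut contains one of these cycles or does not cross one of these cycle–path pairs.

For ratio cuts, uncrossing changes the weights of the two sides, so those arguments do not give exact non-crossing. We show that an approximate version holds for a flow in the primal graph.

1. Uncrossing bounds how much of an optimal cut can lie behind a bottleneck (Lemma 4).
2. Deleting a tight dual subgraph preserves at least half of every cut. Its two sides can then be joined by a flow whose paths cross *every* optimal cut only $O(\log W)$ times on average (Lemmas 5 and 6).
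3. These flows, one for each $\mathbb Z_2$-class, confine the search to $O(\log W)^g$ integer homology classes (Lemmas 7 and 9).

The logarithm in step 2 is akin to the one in Leighton–Rao region growing [LR99], although we do not use their theorem.

## 2. Preliminaries

We have $q=0$ exactly when the darts of positive cost do not form a strongly connected spanning digraph. That case takes linear time, so assume $q>0$. For every $X\subseteq V$, including $\emptyset$ and $V$,

$$d(X)\ge q\,\phi(X). \tag{1}$$

By concavity and symmetry, $\phi$ is nondecreasing on $[0,W/2]$, and $\phi(x)/x$ is nonincreasing. In particular,

$$\phi(1)\le\phi(x)\le\phi(1)W/2\qquad(0<x<W). \tag{2}$$

Regard $\phi$ as an even function on $\mathbb Z_W$. It is subadditive:

$$\phi(x+y)\le\phi(x)+\phi(y). \tag{3}$$

To see this, let $|x|$ be the distance from $x$ to $0$ in $\mathbb Z_W$, and let $s=|x+y|\le|x|+|y|$. If $s\le\max(|x|,|y|)$, use monotonicity. Otherwise $\phi(s)\le(|x|+|y|)\phi(s)/s\le\phi(x)+\phi(y)$.

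A *walk* in $G$ may use any darts, including those of cost zero. For a walk $Z$, let $\operatorname{cr}_S(Z)$ be the number of its steps between $S$ and $V\setminus S$, in either direction.

**Homology modulo 2.** We use the following standard facts; see [Epp03, EN11].

The cycle space of $G$ over $\mathbb F_2$, modulo the span of the facial walks, has dimension $g$. A tree–cotree decomposition yields simple cycles $B_1,\dots,B_g$ forming a basis of this quotient. It also yields edge labels $[e]\in\mathbb F_2^g$ whose sum along a closed walk $Z$ is the coordinate vector $[Z]$ of $Z$ in that basis.

A *cocycle* is an edge set $\gamma$ that every facial walk traverses an even number of times. Equivalently, it is an even subgraph of the dual. Its *class* is $\psi=(|\gamma\cap B_i|\bmod 2)_{i\le g}$. A closed walk $Z$ traverses $\gamma$ with parity $\psi\cdot[Z]$. Every $\psi\in\mathbb F_2^g$ is the class of a cocycle, for example $\{e:\psi\cdot[e]=1\}$. The edge set of a cut is a cocycle of class $0$.

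**Algorithms used.**

- Minimum-cost flow, and hence maximum flow, in a connected network with $k$ arcs takes $O(k^2\log^2k)$ operations [Orl93].
- A $k$-vertex graph embedded with orientable genus at most $g$ has a set of $O(\sqrt{(g+1)k})$ vertices whose removal leaves components with at most $2k/3$ vertices each. Such a set can be found in time linear in the size of the graph [GHT84].

## 3. Paths that rarely cross an optimal cut

This section does not use the embedding.

**Lemma 4 (uncrossing).** Let $S$ be an optimal cut, and let $w(X)\le W/2$. Let $I$ be the total cost of the darts of $\delta^+S$ with at least one end in $X$. Then
$$I\le 2\min\{d(X),\,d(V\setminus X)\}.$$

*Proof.* A dart leaving $S\cup X$ either leaves $X$, or belongs to $\delta^+S$ and has no end in $X$. Hence
$$d(S\cup X)\le d(S)-I+d(X).$$
By (3) and monotonicity, $\phi(S\cup X)\ge\phi(S)-\phi(X\setminus S)\ge\phi(S)-\phi(X)$. By (1) and the optimality of $S$,
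$$d(S\cup X)\ge q\phi(S)-q\phi(X)\ge d(S)-d(X).$$
Thus $I\le2d(X)$.

Similarly, a dart leaving $S\setminus X$ either enters $X$, or belongs to $\delta^+S$ and has no end in $X$. Hence $d(S\setminus X)\le d(S)-I+d(V\setminus X)$. Since $\phi(X)=\phi(V\setminus X)$,
$$d(S\setminus X)\ge q\phi(S)-q\phi(X)\ge d(S)-d(V\setminus X).$$
Thus $I\le 2d(V\setminus X)$. ∎

Put $J=\lceil\log_2W\rceil$ and $\kappa_0=128J+6$. For a spanning subgraph $H$, let $d_H(X)$ be the cost of the darts of $H$ leaving $X$.

**Lemma 5.** Let $H$ be a spanning subgraph with $d_H(X)\ge d(X)/2$ for all $X$, and let $u,v\in V$. In time $m^2\log^{O(1)}W$ we can compute $u$–$v$ paths $P_1,\dots,P_m$ in $H$, not necessarily distinct, such that every optimal cut $S$ satisfies
$$\frac1m\sum_{i=1}^m\operatorname{cr}_S(P_i)\le\kappa_0 .$$

*Proof.* If $u=v$, take trivial paths. Otherwise let $\lambda$ be the maximum $u$–$v$ flow value in $H$ with capacities $c$. By the max-flow min-cut theorem, (1) and (2), we have $\lambda\ge q\phi(1)/2>0$. So every optimal cut $S$ satisfies

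$$d(S)=q\phi(S)\le\lambda W. \tag{4}$$

*The flow.* Set $M=m+1$ and $\tau_j=2^{j-J}/\lambda$ for $0\le j\le J$. Replace each dart $a$ of $H$ by parallel arcs $a_0,\dots,a_J$, where $a_j$ has capacity $\tau_jc(a)$ and price $M^j$ per unit of flow. Compute a $u$–$v$ flow $f$ of value 1 and minimum total price. One exists because $\tau_J=1/\lambda$.

By linear programming duality, there is a potential $\pi:V\to\mathbb R$ whose *drops* $\Delta(x,y)=\pi(x)-\pi(y)$ satisfy:

- if $f(a_j)>0$, then $\Delta(a)\ge M^j$;
- if $\Delta(a)>M^j$, then $a_j$ is saturated.

In particular, flow moves only from higher to lower potential.

The *level* of a dart $a$ that carries flow is the largest $j$ with $f(a_j)>0$. A dart of level $j$ carries at most $2\tau_jc(a)$ in total.

*Claim.* Every dart $a$ of level $j\ge1$ leaves a set of the form $X=\{x:\pi(x)>r\}$ with $d(X)\le4/\tau_j$.

To prove the claim, associate with each dart $(x,y)$ of $H$ of positive drop the interval $[\pi(y),\pi(x)]$. There are at most $m$ such darts. Those with drop at most $M^{j-1}$ have intervals of total length at most $mM^{j-1}<M^j\le\Delta(a)$. Choose $r$ in the interior of the interval of $a$ and outside all these short intervals.

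Then $a$ leaves $X$. Every dart $b$ of $H$ leaving $X$ has $\Delta(b)>M^{j-1}$, so $b_{j-1}$ is saturated. No flow enters $X$, so at most one unit leaves it. Hence $\tau_{j-1}d_H(X)\le1$, which gives $d(X)\le2/\tau_{j-1}=4/\tau_j$. This proves the claim.

*Crossings.* Fix an optimal cut $S$ and a level $j\ge1$. The sets supplied by the claim form a chain under inclusion. Let $X$ be the largest one of weight at most $W/2$, and let $X'$ be the smallest one of weight greater than $W/2$. If either does not exist, omit it below.

Every dart of level $j$ has its tail in $X$ or its head in $V\setminus X'$. Apply Lemma 4 to $X$ and to $V\setminus X'$. The darts of level $j$ in $\delta^+S$ have total cost at most
$$2d(X)+2d(X')\le16/\tau_j .$$
So they carry at most 32 units of flow.

By (4), the darts of level 0 in $\delta^+S$ carry at most $\tau_0d(S)\le1$. Thus the total flow on $\delta^+S$ is at most $32J+1$.

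*The list.* The flow is acyclic and uses at most $m$ darts. Decompose it into at most $m$ paths $Q_i$ with coefficients $p_i$ summing to 1. A path enters $S$ at most once more than it leaves $S$, so
$$\sum_ip_i\operatorname{cr}_S(Q_i)\le64J+3.$$
Take $\lfloor2mp_i\rfloor$ copies of each $Q_i$. This gives at least $m$ paths; keep any $m$ of them. Their average crossing number is at most $2(64J+3)=\kappa_0$. The construction does not depend on $S$. ∎

## 4. From tight cocycles to few integer homology classes

Put $\kappa=6\kappa_0=O(\log W)$.

**Lemma 6.** In time $2^{O(g)}n^2\log^{O(1)}W$ we can compute, for every nonzero $\psi\in\mathbb F_2^g$, a list $\mathcal L_\psi$ of $m$ closed walks, each with at most $3n$ steps, such that:

1. $\psi\cdot[Z]=1$ for every $Z\in\mathcal L_\psi$;
2. for every optimal cut $S$, the average of $\operatorname{cr}_S$ over $\mathcal L_\psi$ is at most $\kappa$.

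*Proof for undirected instances.* Call a cocycle *tight* if it has minimum cost in its class.

Tight cocycles can be computed in time $2^{O(g)}m^2\log(m+1)$ by the method of [EN11]. Label each dual edge by the vector recording which cycles $B_i$ contain it. Run Dijkstra's algorithm in the resulting $2^g$-fold cover from each dual vertex, to find a cheapest closed dual walk with each label sum. Then find the cheapest way of writing $\psi$ as a sum of these labels, and add the chosen walks modulo 2. The result is tight because every cocycle is an edge-disjoint union of dual cycles.

Let $\gamma$ be a tight cocycle of class $\psi$. If $K$ is the edge set of a cut, then $\gamma\triangle K$ also has class $\psi$. Hence $c(\gamma\triangle K)\ge c(\gamma)$, that is,
$$c(K\setminus\gamma)\ge c(K\cap\gamma).$$
So $H=G-\gamma$ satisfies the hypothesis of Lemma 5.

Since $\psi\neq0$, there is an edge $uv\in\gamma$. Apply Lemma 5 to $H,u,v$, and close each path with that edge. Each resulting closed walk traverses $\gamma$ exactly once, which gives property 1. The average crossing number is at most $\kappa_0+1\le\kappa$.

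*Proof for directed instances.* Here deleting a tight cocycle need not preserve directed cuts, so we use binary search.

Fix any cocycle $\gamma$ of class $\psi$. The *parity* of a walk is its number of traversals of $\gamma$, modulo 2. Some basis cycle $v_0v_1\cdots v_k$, with $v_k=v_0$, is odd. For $i<j$, let $\mathcal P_{ij}$ be the list given by Lemma 5 for $G,v_i,v_j$.

Call $(i,j)$ *bad* if at least half the paths in $\mathcal P_{ij}$ disagree in parity with the segment $v_i\cdots v_j$. The pair $(0,k)$ is bad, because its paths are trivial. Given a bad pair $(i,j)$ with $j-i\ge2$, put $l=\lfloor(i+j)/2\rfloor$, and move to $(i,l)$ or $(l,j)$ if one of them is bad. After $O(\log n)$ uses of Lemma 5, we stop in one of two cases.

- We have $j=i+1$. Any disagreeing path of $\mathcal P_{ij}$, closed by the edge $v_jv_i$, is an odd closed walk.
- Neither half is bad. Take an agreeing path of $\mathcal P_{il}$, then an agreeing path of $\mathcal P_{lj}$, then the reverse of a disagreeing path of $\mathcal P_{ij}$. This is an odd closed walk.

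Each required sublist has at least $m/2$ entries. Extend it to $m$ entries, using each entry at most twice. Its average crossing number is then at most $2\kappa_0$. Combining the at most three lists entry by entry gives $\mathcal L_\psi$, with average at most $6\kappa_0$. ∎

We now combine the lists into one length function. A *homology basis* is a sequence of $g$ closed walks whose classes form a basis of $\mathbb F_2^g$. Put
$$T=2^gm,\qquad \Lambda=(g+1)\kappa .$$

**Lemma 7.** Within the time bound of Lemma 6, we can compute homology bases $(Z_{t,1},\dots,Z_{t,g})$ for $t=1,\dots,T$, together with the edge lengths
$$\ell(e)=\frac1T\sum_{t,i}(\text{number of traversals of }e\text{ by }Z_{t,i}),$$
such that the edges of every optimal cut have total length at most $\Lambda$.

*Proof.* Give each list $\mathcal L_\psi$ a pointer that advances cyclically, as in rotor-router derandomization. Build the bases one after another. To choose $Z_{t,i}$, take a nonzero $\psi$ orthogonal to $[Z_{t,1}],\dots,[Z_{t,i-1}]$, and use the next entry of $\mathcal L_\psi$. Its class is not orthogonal to $\psi$, so it is independent of the earlier classes.

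Suppose $\mathcal L_\psi$ is used $n_\psi$ times, so that $\sum_\psi n_\psi=gT$. Each of its entries is used at most $\lceil n_\psi/m\rceil$ times. The edges of an optimal cut $S$ therefore have total length
$$\frac1T\sum_{t,i}\operatorname{cr}_S(Z_{t,i})\le\frac1T\sum_{\psi\ne0}(n_\psi+m)\kappa\le(g+1)\kappa .\qquad∎$$

A *cochain* is an integer function $z$ on darts with $z(\bar a)=-z(a)$. Write $z(Z)$ for its sum along a walk $Z$. The cochain is *closed* if it sums to zero on every facial walk. It is *exact* if $z(x,y)=\alpha(x)-\alpha(y)$ for some $\alpha:V\to\mathbb Z$. Define its *signature* and *length* by
$$h(z)=(z(B_1),\dots,z(B_g))\in\mathbb Z^g,\qquad \|z\|=\sum_{xy\in E}\ell(xy)\,|z(x,y)|.$$

**Lemma 8.** A closed cochain that sums to zero on every walk of some homology basis is exact.

*Proof.* Subtract an exact cochain so that $z$ vanishes on a spanning tree. This changes no sum along a closed walk.

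If $z\ne0$, divide it by a power of 2 so that it remains integral and is odd on some edge $e$. It still sums to zero on the facial walks and the basis walks. These span the cycle space over $\mathbb F_2$, so $z$ has even sum on every cycle. But its sum on the fundamental cycle of $e$ is odd, a contradiction. ∎

**Lemma 9.** Suppose every cochain in a family has length at most $\Lambda$, and the difference of any two is closed. Then the number of distinct signatures in the family is at most
$$N:=2^{g+1}\binom{2\Lambda+g}{g}=O\!\left(2^{O(g)}\log^gW\right).$$

*Proof.* Let $\mathcal A$ be a finite subfamily with distinct signatures. For each $t$, put $h_t(z)=(z(Z_{t,i}))_{i\le g}$.

Each map $h_t$ is injective on $\mathcal A$. Indeed, if $h_t(z)=h_t(z')$, then $z-z'$ is exact by Lemma 8, so $h(z)=h(z')$.

For each $z\in\mathcal A$, the definition of $\ell$ gives
$$\frac1T\sum_t\|h_t(z)\|_1\le\|z\|\le\Lambda .$$
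So $\|h_t(z)\|_1\le2\Lambda$ for at least half of the indices $t$. By double counting, some $t$ has this property for at least half of the members of $\mathcal A$. At most $2^g\binom{2\Lambda+g}{g}$ vectors in $\mathbb Z^g$ have 1-norm at most $2\Lambda$. Hence $|\mathcal A|\le N$.

Finally, for $g\ge1$ we have $\Lambda\le2g\kappa$, so the binomial coefficient is at most $(3(4\kappa+1))^g$. ∎

## 5. Cuts as closed walks

Consider a digraph whose arcs are labelled by darts of $G$. For a walk $\omega$ in it, let $y_\omega(a)$ be the number of steps labelled $a$. Define the cochain
$$z_\omega(a)=y_\omega(a)-y_\omega(\bar a).$$
The next lemma combines surface duality with the use of separators from [ACK20].

**Lemma 10.** In time $O(\sqrt{g+1}\,m^{3/2})$ we can build a dart-labelled digraph $R$ of at most that size, with a distinguished node $o$, such that:

1. If $\omega,\omega'$ are walks from $o$ to the same node, then $z_\omega-z_{\omega'}$ is closed. In particular, $z_\omega$ is closed for every closed walk $\omega$ at $o$.
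2. For every $S\subseteq V$, some closed walk at $o$ has as its labels exactly the darts of $\delta^+S$, each once.

*Proof.* We first build a dual digraph $D$. Its nodes are the oriented faces, two for each face. We identify an oriented face $F$ with its boundary walk, and write $\bar F$ for the opposite orientation.

Each edge has two sides. For a dart $a$ and a side $\sigma$ of its edge, let $F_\sigma(a)$ be the oriented face that runs along $\sigma$ in direction $a$. For each dart $a$ and each of the two orderings $(\sigma,\sigma')$ of its sides, add the arc
$$F_\sigma(\bar a)\longrightarrow F_{\sigma'}(a)\qquad\text{with label }a .$$
The digraph $D$ has size $O(m)$. Its underlying graph is the dual of the orientable double cover of the embedding. So each of its components comes with an embedding of orientable genus at most $g$.

*Sums on faces.* For a node $P$, let $\chi_P(F)$ be $1$ if $F=P$, be $-1$ if $F=\bar P$, and be $0$ otherwise.

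Consider one arc $P\to Q$ with label $a$. The two traversals of $a$ by oriented faces belong to $\bar P$ and $Q$. The two traversals of $\bar a$ belong to $P$ and $\bar Q$. So the cochain of this arc has sum $\chi_Q(F)-\chi_P(F)$ on each oriented face $F$. By telescoping, every walk $\omega$ from $P$ to $Q$ in $D$ satisfies

$$z_\omega(F)=\chi_Q(F)-\chi_P(F). \tag{5}$$

*Cuts.* Fix $S$, and orient each face arbitrarily. Its boundary walk leaves $S$ as often as it enters $S$. Pair the edge sides along which it leaves with those along which it enters.

Every side of a cut edge now has one partner, so the cut edges are arranged in disjoint cyclic sequences. Traverse each sequence. When entering an edge through side $\sigma$ and leaving through side $\sigma'$, use the arc $F_\sigma(\bar a)\to F_{\sigma'}(a)$, where $a$ is the dart of that edge in $\delta^+S$.

Suppose the next edge is entered through side $\sigma''$ and has dart $b\in\delta^+S$. The pairing ensures that $F_{\sigma'}(a)=F_{\sigma''}(\bar b)$. So we obtain closed walks in $D$ whose labels are exactly the darts of $\delta^+S$, each once.

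*The digraph $R$.* Start with the connected components of $D$. For a current component with node set $U$, find a nonempty balanced separator of size $O(\sqrt{(g+1)|U|})$. For each separator node $x$, make a copy of $D[U]$ with root $x$. Delete the separator and recurse on the remaining components. Finally, identify the roots of all copies into a single node $o$.

At depth $i$, the sets $U$ are disjoint and each has $O((2/3)^im)$ nodes. The copies at that depth therefore have total size $O\big(m\sqrt{(g+1)(2/3)^im}\,\big)$. Summing over $i$ gives the size and time bounds.

A walk from $o$ in $R$ splits at its visits to $o$ into closed walks of $D$, possibly followed by a walk from the root of one copy to the final node. So (5) gives property 1.

Every closed walk of $D$ lies inside the current set $U$ when a separator first meets it. It therefore appears in some copy and passes through that copy's root. Concatenating at $o$ the closed walks constructed for $S$ gives property 2. ∎

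## 6. The algorithm

We track weights as in [PP93]. Root a spanning tree of $G$ at a vertex $r$. On the dart from a vertex $x$ to its parent, let $\theta$ be the weight of the subtree rooted at $x$. Extend $\theta$ to a cochain that vanishes off the tree. Its net outflow is $w(x)$ at each $x\ne r$, and $w(r)-W$ at $r$. Hence

$$\sum_{a\in\delta^+X}\theta(a)\equiv w(X)\pmod W\qquad\text{for all }X\subseteq V. \tag{6}$$

For a walk $\omega$ in $R$, let $c(\omega)$, $\ell(\omega)$ and $\theta(\omega)$ be the sums over its labels, with $\theta(\omega)$ taken modulo $W$. Let $h(\omega)=h(z_\omega)$. All four quantities are additive along walks, and $\|z_\omega\|\le\ell(\omega)$.

**Algorithm.**

1. Compute $\ell$ by Lemma 7 and $R$ by Lemma 10.
2. Compute the set $A$ of pairs $(x,h)$ for which some walk from $o$ to $x$ has signature $h$ and $\ell$-length at most $\Lambda$. To do so, run Dijkstra's algorithm from $(o,0)$ on the implicit graph with node set $V(R)\times\mathbb Z^g$, discarding distances above $\Lambda$.
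3. Form the digraph on $A\times\mathbb Z_W$ in which each arc of $R$ updates the node, the signature and the $\theta$-sum. Run Dijkstra's algorithm from $(o,0,0)$ with costs $c$.
4. Choose $\rho\in\mathbb Z_W\setminus\{0\}$ minimizing the distance to $(o,0,\rho)$ divided by $\phi(\rho)$. Let $\omega$ be the corresponding closed walk in $R$.
5. Find $\alpha:V\to\mathbb Z$ with $z_\omega(x,y)=\alpha(x)-\alpha(y)$. Return a set of smallest ratio among the sets $S_j=\{x:\alpha(x)\ge j\}$, for integers $j$ with $\min\alpha<j\le\max\alpha$.

*Proof of Theorem 1.* Let $S$ be an optimal cut, and let $\omega_S$ be its closed walk from Lemma 10.

By Lemma 7, $\ell(\omega_S)\le\Lambda$. So every prefix of $\omega_S$ ends in a state of $A$. The cochain of $\omega_S$ is exact, with the indicator function of $S$ as its potential, so $h(\omega_S)=0$. Also $c(\omega_S)=d(S)$, and (6) gives $\theta(\omega_S)=w(S)\ne0$ in $\mathbb Z_W$. Thus step 4 finds a walk with

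$$c(\omega)\le q\,\phi(\rho). \tag{7}$$

The cochain $z_\omega$ is closed by Lemma 10, and it has signature zero. By Lemma 8, the potential $\alpha$ in step 5 exists.

A dart $a$ lies in $\delta^+S_j$ for exactly $\max(z_\omega(a),0)$ values of $j$, and
$$y_\omega(a)=\max(z_\omega(a),0)+\min(y_\omega(a),y_\omega(\bar a)).$$
The last term is nonnegative and is the same for $a$ and $\bar a$. Since $c\ge0$ and $\theta$ is antisymmetric, (6) gives
$$\sum_jd(S_j)\le c(\omega),\qquad \sum_jw(S_j)\equiv\rho\pmod W .$$
As $\rho\ne0$, there is at least one set $S_j$. Each of these sets is nonempty and proper. By (7) and (3),
$$\sum_jd(S_j)\le q\,\phi(\rho)\le q\sum_j\phi(S_j).$$
Hence some $S_j$ is optimal, and the algorithm is correct.

For the running time, step 1 takes $2^{O(g)}n^2\log^{O(1)}W$. This is within the claimed bound, because $n^2\le n^{3/2}\sqrt W$.

By Lemma 9 and property 1 of Lemma 10, the set $A$ contains at most $N$ pairs for each node of $R$. So step 2 explores $O(N|R|)$ nodes and arcs, and the digraph in step 3 has size $O(N|R|W)$. Dijkstra's algorithm adds a factor of
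$$\log(N|R|W)=O\!\left((g+1)\log W\right).$$
Step 5 examines at most $n-1$ distinct sets, in $O(nm)$ time once $z_\omega$ is known. The total is $2^{O(g)}n^{3/2}W\log^{g+1}W$. ∎

## 7. Arbitrary vertex weights

*Proof of Corollary 2.* Write $\beta(X)=\min(w(X),w(V\setminus X))$, and let $q$ be the minimum of $d(X)/\beta(X)$ over sets with $\beta(X)>0$. Let $S$ be the lighter side of an optimal cut.

Guess the largest vertex weight $\mu$ in $S$ and the largest cost $\nu$ of an edge leaving $S$. There are at most $nm$ guesses; we try all and return the best cut found. For the correct guess, $q\le m\nu/\mu$.

Put $\eta=\varepsilon\mu/(2nm^2)$, and define
$$c'(e)=c(e)+\frac{\varepsilon\nu}{m},\qquad w'(v)=\eta\left(1+\left\lfloor\frac{\min(w(v),n\mu)}{\eta}\right\rfloor\right).$$
The weights $w'/\eta$ are positive integers with sum $O(n^3m^2/\varepsilon)$. Let $X$ be an optimal cut of this instance, found by Theorem 1. Use primes for quantities in the new instance.

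We have $d'(S)\le(1+\varepsilon)d(S)$. Since $w(S)\le n\mu$, both sides of $S$ have new weight at least $w(S)$, so $\beta'(S)\ge\beta(S)$. Also $\beta'(X)\le\beta(X)+n\eta$. Therefore
$$d(X)+\frac{\varepsilon\nu}{m}\le d'(X)\le(1+\varepsilon)q\,\beta'(X)\le(1+\varepsilon)q\,\beta(X)+\frac{\varepsilon\nu}{m}.$$
Thus $0<d(X)\le(1+\varepsilon)q\,\beta(X)$, as required. ∎

## 8. The lower bound

*Proof of Theorem 3.* Under ETH, there is $\delta>0$ such that Max-Cut cannot be solved in time $O(2^{\delta k})$ on graphs $K$ with $|V(K)|+|E(K)|=k$. This follows from the sparsification lemma [IPZ01] and the standard linear-size reduction from 3-SAT to Max-Cut.

Fix a constant $b\ge2$, assume $k\ge b$, and put $r=\lceil k/b\rceil$. Add isolated vertices to $K$ so that its vertices form $r$ blocks of size $b$, numbered $0,\dots,r-1$.

*Step 1: a bisection instance.* For each vertex $v$ in block $i$, create two *literals* $v_0,v_1$, each of weight $(2b+1)^i$. The total weight is $W_0=(2b+1)^r-1$. Add the following edges, merging parallel edges by adding their costs.

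- Within each block, join every two literals of different vertices, at cost $k+1$.
- For each edge $uv$ of $K$, ordered arbitrarily, join $u_0$ to $v_1$, at cost 1.

Call a set of literals *balanced* if it has weight $W_0/2$. By uniqueness of base-$(2b+1)$ expansions, this holds exactly when it contains $b$ literals from each block.

Suppose a balanced set separates $p$ of the pairs $\{v_0,v_1\}$. Then edges of the first kind contribute $(k+1)(rb^2-p)$ to its cost, and edges of the second kind contribute at most $k$. So a cheapest balanced set separates every pair. For such a set, $u_0v_1$ is cut exactly when $u_0$ and $v_0$ are on the same side. A cheapest balanced set therefore yields a maximum cut of $K$.

*Step 2: forcing balance.* Let $C_0$ be the total cost so far. Add vertices $s,t$, each of weight $W_0$, so that $W=3W_0$. Put $L=C_0W^2$. Join each literal $x$ to both $s$ and $t$ by edges of cost $Lw(x)$.

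Let $\Phi=\phi(W/2)$. Both balance functions in the theorem are integer-valued and have their unique maximum at $W/2$. Both satisfy $\Phi\le W^2$ and $\phi(x)\le4\Phi x/W$. There are three kinds of cuts.

- A cut that separates $s$ from $t$ and balances the literals has ratio $(LW_0+C')/\Phi$, where $C'\le C_0$ is its cost in Step 1.
- Any other cut separating $s$ from $t$ has ratio at least $LW_0/(\Phi-1)>(LW_0+C_0)/\Phi$.
- A cut with one side $X$ consisting only of literals has cost at least $2Lw(X)$. Its ratio is at least $3LW_0/(2\Phi)>(LW_0+C_0)/\Phi$.

So an optimal cut yields a cheapest balanced set. The graph has $O(bk)$ edges, so any rotation system embeds it with Euler genus $g=O(bk)$.

*Step 3: unit weights.* Attach $w(x)-1$ leaves to each vertex $x$ by edges of cost $LW_0+C_0+1$, and give every vertex weight 1. No optimal cut contains a leaf edge, and the genus is unchanged. The new graph has $n=W=\Theta((2b+1)^r)$ vertices.

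An algorithm with running time $2^{o(g)}n^{C}$, for a constant $C\ge1$, would now solve Max-Cut in time
$$2^{\,o(k)+O(Ck\log b/b)}.$$
For a large enough constant $b$, this contradicts ETH. For fixed $b$, the instances have $g=O(\log n)$, so the same argument proves the second assertion. ∎

## 9. What remains open

A factor of $\log\log n$ in the exponent separates the overhead $O(\log n)^g$ of Theorem 1 from the lower bound of Theorem 3. I do not know whether time $2^{O(g)}n^{O(1)}$ is possible. For unit weights, the gap between the exponents $2$ and $5/2$, posed for planar graphs in [ACK20], also remains. By Theorem 1, that gap is now the same on every fixed surface as in the plane.
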